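# Necessary and sufficient conditions for asymptotic normality of the number of weak records and δ-records

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a sequence of independent observations with a common distribution function $F$, let $N_n$ count those among the first $n$ that exceed the $k$th largest of their predecessors plus $\delta$. For every $F$ on the real line, every $\delta\ne0$ and every $k\ge1$, we give an explicit necessary and sufficient condition for $N_n$ to be asymptotically normal, and we identify the norming sequences. For $\delta>0$ we find the exact order of the Kolmogorov distance from $N_n$ to the normal laws. For $\delta<0$ and infinite right endpoint we find the exact order of its supremum over $m\ge n$. The constants depend only on $k$.

*Keywords:* Berry–Esseen bound; central limit theorem; δ-record; independence polynomial; weak record

## 1. Introduction

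Records and their variants are a classical part of extreme value theory; see Arnold *et al.* [2]. Let $\{X_n,n\ge1\}$ be independent random variables with common distribution function $F$, and let $\delta\in\mathbb R$. Gouet *et al.* [8] called $X_i$ a $\delta$-record if $X_i>\max\{X_1,\dots,X_{i-1}\}+\delta$. For integer-valued observations, the choice $\delta=-1$ gives the weak records. More generally, we fix $k\ge1$, write $M_i^{(k)}$ for the $k$th largest of $X_1,\dots,X_i$, and study

$$N_n=\sum_{i=1}^n I_i,\qquad I_1=\dots=I_k=1,\qquad I_i=\mathbf 1_{\{X_i>M^{(k)}_{i-1}+\delta\}}\quad(i>k).$$

We call $X_i$ a $\delta$-record whenever $I_i=1$.

The earlier results concern $k=1$. The central limit theorem for ordinary records from a continuous $F$ goes back to Rényi [19]. Vervaat [20] began the study of discrete models, and Bai *et al.* [3] treated the geometric distribution. The work closest to ours is [8], which considers distributions on $\mathbb Z_+$ with failure rates $r_j$. It proves asymptotic normality

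- for $\delta<0$, if $\limsup r_j<1$, or if $r_j\to1$ and $(1-r_j)/(1-r_{j-1})\to1$;
- for $\delta>0$, if $r_j$ converges and $N_n\to\infty$.

The case $k>1$ is left open in Section 6 of [8]. The same authors later obtained limit laws for ties [9], central limit theorems for near-records from classes of continuous distributions [11, 13] and laws of large numbers for $\delta$-records [12]. Necessary and sufficient conditions are known for $\delta=0$ [10] and, for the different problem of sums of record values, in Alcalde *et al.* [1]. We know of none for $\delta\ne0$.

In this paper we decide the question for all $F$, $\delta\ne0$ and $k$. There are three cases, treated in Theorems 3.1, 3.2 and 4.1. For instance, for a distribution charging every point of $\mathbb Z_+$, the number of weak records is asymptotically normal if and only if

$$\frac1{(1-r_m)^{2}}=o\Big(\sum_{j=0}^m\frac{r_j}{(1-r_j)^{2}}\Big).$$

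Theorems 3.1 and 4.1 also give Berry–Esseen bounds with matching lower bounds.

Our starting point is the Poisson structure of $k$th record values (Dziubdziela and Kopociński [6]). For $\delta<0$ we use the geometric clusters of near-records found by Balakrishnan *et al.* [4] and Gouet *et al.* [13]. The main difficulty is necessity, because the norming is arbitrary and the last, unfinished cluster can by itself be nearly normal. For $\delta>0$, the $\delta$-record values form a one-dependent hard-core process of the kind studied by Hofer-Temmel [16]. A theorem of Chudnovsky and Seymour [5] shows that its generating function has only real zeros, so that the method of Harper [15] applies.

Section 2 contains the notation and two propositions valid for both signs of $\delta$. Negative and positive $\delta$ are treated in Sections 3 and 4. Examples and remarks follow in Sections 5 and 6, and auxiliary results are collected in the Appendix.

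## 2. Notation and preliminary results

The letters $c,C$ denote positive constants that depend only on $k$ and may change from line to line. Further dependence is shown by a subscript, as in $C_\varepsilon$. We write $x\asymp y$ for $cy\le x\le Cy$. Let $\xi$ be standard normal with distribution function $\Phi$, let $d$ be the Kolmogorov distance, and put

$$D(W)=\inf_{\alpha\in\mathbb R,\ \beta>0}d(W,\alpha+\beta\xi),\qquad D_n=D(N_n).$$

We call $N_n$ *asymptotically normal* if $(N_n-\alpha_n)/\beta_n\xrightarrow{D}N(0,1)$ for some constants $\alpha_n$ and $\beta_n>0$. This is equivalent to $D_n\to0$. We always take $n\ge k+2$.

Let $\omega=\sup\{x:F(x)<1\}$ and $Q(h)=\inf\{x:1-F(x)\le e^{-h}\}$ for $h>0$. We may assume that $X_i=Q(Y_i)$, where the $Y_i$ are independent standard exponential variables with natural filtration $(\mathcal F_i)$. Let $H_i$ be the $k$th largest of $Y_1,\dots,Y_i$, so that $M_i^{(k)}=Q(H_i)$. Define

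$$\gamma(h)=1-F(Q(h)+\delta),\qquad a(h)=e^h\gamma(h),\qquad a^*(u,h)=1\vee\sup_{[u,h]}a,\tag{2.1}$$

with $\gamma(0)=\gamma(0+)$. For continuous $F$, $a(h)$ is the ratio $(1-F(x+\delta))/(1-F(x))$ at $x=Q(h)$.

The function $\gamma$ is non-increasing, and $\mathrm E[I_i\mid\mathcal F_{i-1}]=\gamma(H_{i-1})$ for $i>k$. If $\delta<0$, then $Y_i>H_{i-1}$ implies $I_i=1$, so $a\ge1$. If $\delta>0$, the reverse implication holds and $a\le1$.

Let $\tau_h$ be the time of the $k$th exceedance of $h\ge0$ by the $Y_i$. For a given $n$, put

$$S_h=\sum_{i\le\tau_h}I_i\mathbf 1_{\{Y_i\le h\}},\qquad B_h=N_{\tau_h+n}-N_{\tau_h}.$$

Then $0\le N_{\tau_h}-S_h\le k$, and $N_{\tau_h}=S_h+k$ if $\delta<0$.

By the *discrete model* we mean the setting of [8]: $\delta\in\mathbb Z$, and $F$ is carried by $\mathbb Z_+$ with all masses $p_j$ positive. There we write

$$y_j=1-F(j),\qquad r_j=\frac{p_j}{y_{j-1}},\qquad s_j=\frac{p_{j+\delta}}{y_{j-1}},\qquad\theta(m)=\sum_{j=0}^ms_j,$$

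with $p_j=0$ for $j<0$, and $m(n)=\min\{j:y_j<1/n\}$. If $h_j=-\log y_j$, then $Q=j$ on $(h_{j-1},h_j]$.

**Proposition 2.1.** (a) *$B_h$ is independent of $(S_u)_{u\le h}$.*

(b) *The variables $Y_1,\dots,Y_k$ and those $Y_i$ with $Y_i>H_{i-1}$ can be arranged into $k$ independent Poisson processes of rate one. These have first points $Y_1,\dots,Y_k$, and each later point $Y_i$ has predecessor $H_{i-1}$ in its own process. For measurable $f\ge0$,*

$$\mathrm E\sum_{i\ge k}f(H_i)=k\int_0^\infty e^hf(h)\,dh.\tag{2.2}$$

(c) *If $\delta<0$, then*

$$\mathrm Ee^{ixS_h}=\exp\Big(k\int_0^h(\mathrm Ee^{ixG_u}-1)\,du\Big),\tag{2.3}$$

*where $G_u$ is geometric on $\{1,2,\dots\}$ with mean $a(u)$.*

**Proof.** (a) The process $(S_u)_{u\le h}$ is a function of $\tau_h$ and $(Y_i\wedge h)_{i\le\tau_h}$. These are independent of the sizes of the first $k$ exceedances of $h$ and of $(Y_{\tau_h+i})_{i\ge1}$, which together determine $B_h$.

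(b) Store $Y_1,\dots,Y_k$ in $k$ registers. Whenever $Y_i>H_{i-1}$, overwrite the smallest entry, which is $H_{i-1}$, by $Y_i$. By lack of memory, the successive increments are independent standard exponentials, independent of the initial entries. The same dynamics results from taking $k$ independent Poisson processes and always advancing the one whose current point is lowest. This proves the first claim. Hence the values taken by $(H_i)$ form a Poisson process of rate $k$. Given these values, the sojourn at $h$ is geometric with mean $e^h$, which gives (2.2).

(c) Here $S_h=\sum_{i>k}I_i\mathbf 1_{\{H_{i-1}\le h\}}$. During a sojourn at $u$, each $\delta$-record ends the sojourn with probability $e^{-u}/\gamma(u)$, and the final overshoot is independent of the earlier observations. So, given the values of $(H_i)$, the sojourns contribute independent variables distributed as $G_u$. This yields (2.3). □

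**Proposition 2.2.** *Let $t=\log n$ and $0\le u\le h\le t$. Then*

$$\|N_{\tau_h+n}-N_n\|_4\le Ca^*(0,t)e^{-(t-h)/4},\tag{2.4}$$

$$\|N_{\tau_h}-N_{\tau_u}\|_4\le C(1+h-u)a^*(u,h),\qquad\|B_h\|_4\le C(1+t-h)a^*(h,t).\tag{2.5}$$

*In particular, taking $h=t$,*

$$\|N_n-S_t\|_4\le Ca^*(0,t).\tag{2.6}$$

**Proof.** Each variable in (2.4) and (2.5) is the sum of the $I_i$ over a predictable set of indices. By (A.1), it is enough to bound its compensator. Since $\tau_h$ is a sum of $k$ geometric variables with mean $e^h$, we have $\|\tau_h\|_8\le Ce^h$.

In (2.4) the compensator is at most $\tau_h\gamma(H_n)$. Now $\gamma(H_n)\le a^*(0,t)\max\{e^{-H_n},1/n\}$, and $e^{-H_n}$ has the beta$(k,n-k+1)$ law. Therefore $\|\gamma(H_n)\|_8\le Ca^*(0,t)/n$. By Hölder's inequality, the compensator has $L^4$ norm at most $Ca^*(0,t)e^{h-t}$, and (2.4) follows.

If $h\le u+1$, the compensator of $N_{\tau_h}-N_{\tau_u}$ is at most $\tau_h\gamma(u)$, whose norm is at most $Ca(u)$. Subdividing $[u,h]$ gives the first bound in (2.5). For the second, note that $B_h\le N_{\tau_t}-N_{\tau_h}+B_t$ and that the compensator of $B_t$ is at most $n\gamma(t)=a(t)$. □

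## 3. Asymptotic normality for δ < 0

Throughout this section $\delta<0$. Put

$$A_q(t)=\int_0^ta(h)^q\,dh,\qquad\sigma^2(t)=k\big(2A_2(t)-A_1(t)\big),\qquad L(t)=\frac{A_3(t)}{A_2(t)^{3/2}}.$$

By (2.3), the $q$th cumulant of $S_t$ is $\kappa_q(S_t)=k\int_0^t\mathrm EG_u^q\,du$. Thus $S_t$ has mean $kA_1(t)$ and variance $\sigma^2(t)$, and $kA_q(t)\le\kappa_q(S_t)\le q!\,kA_q(t)$.

Since $\gamma$ is non-increasing, $a\ge a(h)/e$ on $[h-1,h]$. Also $1\le a(h)\le e^h$. So, for $1\le q\le4$, $1\le u\le h$ and $t\ge1$,

$$a^*(u,h)^q\le C\int_{u-1}^ha^q,\qquad a^*(0,t)^q\le CA_q(t).\tag{3.1}$$

Together with $A_{q+1}(t)\le a^*(0,t)A_q(t)$, this gives

$$c\Big(\frac{a^*(0,t)}{\sigma(t)}\Big)^3\le L(t)\le C\frac{a^*(0,t)}{\sigma(t)}\le C,\tag{3.2}$$

$$\kappa_3(S_t)/\sigma^3(t)\asymp L(t),\qquad\kappa_4(S_t)/\sigma^4(t)\le CL(t)^{4/3}.\tag{3.3}$$

We first compare $D_n$ with the Lyapunov ratio $L$.

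**Proposition 3.1.** *Let $t=\log n$, $L=L(t)$ and $J=\lceil12\log(1/L)\rceil$.*

(a) *$D_n\le d\big(N_n,\mathrm EN_n+\sqrt{\operatorname{Var}N_n}\,\xi\big)\le CL$.*

(b) *There is $\lambda_0=\lambda_0(k)>0$ such that $L\le\lambda_0$ implies $J\le t-1$. If in addition*

$$a^*(t-J,t)^3\le J^{-4}A_3(t),\tag{3.4}$$

*then $D_n\ge cL$.*

**Proof.** We may assume that $L$ is small. Write $\sigma=\sigma(t)$ and $\Lambda=A_3(t)^{1/3}\asymp\sigma L^{1/3}$, so that $a^*(0,t)\le C\Lambda$. From $A_2(t)\le t\,a^*(0,t)^2$ we get $t\ge cL^{-2/3}\ge J+1$.

Let $h=t-J$ and $Z=N_{\tau_h+n}=k+S_h+B_h$, and let $b^2=\operatorname{Var}Z$. By (2.4) and (2.6), $\|N_n-Z\|_4\le C\sigma L^3$ and $|b-\sigma|\le C\Lambda$. The summands of $Z$ are independent and $\operatorname{Var}S_h\ge\sigma^2-CJ\Lambda^2$. Hence $v=\operatorname{Var}S_h/b^2$ lies in $[1/2,1]$. Set $W=(Z-\mathrm EZ)/b$ and $W_n=(N_n-\mathrm EZ)/b$. Then

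$$\|W_n-W\|_4\le CL^3.\tag{3.5}$$

By (2.3) and (3.3), the characteristic function of $(S_h-\mathrm ES_h)/b$ is $\exp(-vx^2/2+\psi(x))$, where

$$|\psi(x)|\le CL|x|^3,\qquad|\psi(x)-\kappa(ix)^3/6|\le CL^{4/3}x^4,\qquad\kappa=\kappa_3(S_h)/b^3.\tag{3.6}$$

(a) Let $\zeta$ be the functional of Lemma A.1. For $u=t-j$ with $j=0,\dots,J-1$,

$$B_{u-1}=(S_u-S_{u-1})+B_u-(N_{\tau_u+n}-N_{\tau_{u-1}+n}).$$

The first two terms on the right are independent. By Proposition 2.2, the three terms have $L^4$ norms at most $Ca^*(u-1,u)$, $C(j+1)\Lambda$ and $C\Lambda e^{-j/4}$, respectively. Lemma A.1 gives

$$\zeta(B_{u-1})\le\zeta(B_u)+Ca^*(u-1,u)^3+C\Lambda^3(j+1)^2e^{-j/4}.$$

We sum over $j$, using (3.1) and $\zeta(B_t)\le C\Lambda^3$, and obtain $\zeta(B_h)\le C\Lambda^3$.

So the characteristic function of $(B_h-\mathrm EB_h)/b$ is within $CL|x|^3$ of $e^{-(1-v)x^2/2}$. For $|x|\le c/L$ we have $|\psi(x)|\le x^2/8$, and therefore

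$$|\mathrm Ee^{ixW}-e^{-x^2/2}|\le e^{-vx^2/2}\big(|e^{\psi(x)}-1|+CL|x|^3\big)\le CL|x|^3e^{-x^2/8}.$$

By (A.2), $d(W,\xi)\le CL$. By (3.5), $P[|W_n-W|>L^2]\le CL^4$, so $d(W_n,\xi)\le CL$. Finally, $W_n$ has mean $O(L^3)$ and standard deviation $1+O(L^3)$, which proves (a).

(b) Under (3.4) we have $A_3(h)\ge(1-J^{-3})A_3(t)$, so $\kappa\ge cL$. Moreover, (2.5) gives $\zeta(B_h)\le C\|B_h\|_3^3\le C\Lambda^3/J$. If $w$ and $w+z$ have non-positive real parts, then $|e^{w+z}-e^w(1+z)|\le|z|^2/2$. With (3.6), this shows that for all real $x$,

$$\big|\mathrm Ee^{ixW}-e^{-x^2/2}\big(1+\kappa(ix)^3/6\big)\big|\le C(1+x^6)L/J.$$

Fix a real Schwartz function $f$ with $\mathrm Ef'(\xi)=\mathrm Ef''(\xi)=0$ and $\mathrm Ef'''(\xi)=6$. It exists because the Hermite polynomials are linearly independent. Fourier inversion and (3.5) give

$$\mathrm Ef(W_n)=\mathrm Ef(\xi)+\kappa+O(L/J).$$

Suppose that $d_0=d(W_n,\alpha+\beta\xi)\le L$. Then $d(\xi,\alpha+\beta\xi)\le CL$, which forces $|\alpha|+|\beta-1|\le CL$. Since $\mathrm Ef'(\xi)=0$ and $\mathrm E\xi f'(\xi)=\mathrm Ef''(\xi)=0$, Taylor's formula gives $\mathrm Ef(\alpha+\beta\xi)=\mathrm Ef(\xi)+O(L^2)$. Consequently,

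$$d_0\int|f'|\ge|\mathrm Ef(W_n)-\mathrm Ef(\alpha+\beta\xi)|\ge\kappa-CL/J\ge cL,$$

provided that $\lambda_0$ is small enough. □

The next two propositions show that normality is incompatible with rapid growth of $a$. Let

$$\gamma_\infty=\lim_{h\to\infty}\gamma(h),\qquad g=\gamma-\gamma_\infty,\qquad T_m=\sum_{i=k}^{m-1}g(H_i).$$

Note that $\gamma_\infty=0$ if $\omega=\infty$, while $\gamma_\infty\ge1-F(\omega+\delta)>0$ otherwise.

**Proposition 3.2.** *There is $c_1=c_1(k)>0$ such that, for $t\ge\log(k+2)$, $m=3\lceil e^t\rceil$, $j\ge1$ and $\alpha\in\mathbb R$,*

$$P\big[|T_m-\alpha|\ge\tfrac12e^t\big(g(t)-g(t+j)\big)\big]\ge c_1e^{-kj}.$$

**Proof.** Let $l=m/3$. Form a second sequence $(Y_i')$ by keeping $Y_1,\dots,Y_l$ and resampling the other terms independently. Ranks are independent of order statistics, so

$$P[H_m=H_l\le t]\ge(1-e^{-t})^m\binom lk\Big/\binom mk\ge c.$$

Independently of this event, at least $k$ of $Y'_{l+1},\dots,Y'_{2l}$ exceed $t+j$ with probability at least $\binom lke^{-k(t+j)}(1-e^{-t})^l\ge ce^{-kj}$.

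When both events occur, $H_i'\ge H_i$ for all $k\le i<m$, and $H_i\le t<t+j<H_i'$ for $2l\le i<m$. Then $T_m-T_m'\ge l(g(t)-g(t+j))$. So one of the identically distributed variables $T_m,T_m'$ is at least half this far from $\alpha$. □

For non-increasing $f:[0,\infty)\to[0,1]$, put

$$\hat f(t)=e^{-t}\Big(1+\int_0^te^hf(h)\,dh\Big).$$

Then $f\le\hat f$, and $\hat f'=f-\hat f\le0$ almost everywhere. By (2.2), for $m\le6e^t$,

$$\mathrm E\sum_{i=k}^{m-1}f(H_i)\le k\int_0^te^hf(h)\,dh+mf(t)\le Ce^t\hat f(t).\tag{3.7}$$

Let $\nu(t)=(e^{-t}\hat\gamma(t))^{1/2}$. Then $\nu(t)\le e^{-t/2}$ and $\nu(t+u)\le e^{-u/2}\nu(t)$ for $u\ge0$.

**Proposition 3.3.** *For every $\varepsilon>0$ there is $\eta=\eta(\varepsilon,k)>0$ such that $\limsup_nD_n<\eta$ implies*

$$g(t)\le\varepsilon\hat g(t)+C_\varepsilon\nu(t)\qquad\text{for all large }t.$$

**Proof.** Let $t$ be large, $m=3\lceil e^t\rceil$ and $N'=N_m-k-(m-k)\gamma_\infty$. Choose $\alpha$ and $\beta>0$ with $d(N',\alpha+\beta\xi)<\eta$. The variable $N'-T_m$ is the sum of the martingale differences $I_i-\gamma(H_{i-1})$, $k<i\le m$. So, by (3.7),

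$$\|N'-T_m\|_2\le Ce^t\nu(t).\tag{3.8}$$

We derive three inequalities for $\beta$. Each is valid once $\eta$ is small enough in terms of $k$ and the parameter that appears in it.

First, fix an integer $j\ge1$. By Proposition 3.2, (3.8) and Chebyshev's inequality, the event

$$|N'-\alpha|\ge\tfrac12e^t(g(t)-g(t+j))-C_je^t\nu(t)$$

has probability at least $c_1e^{-kj}/2$. If $\eta\le c_1e^{-kj}/8$, the same inequality holds for $\beta|\xi|$ with probability at least $c_1e^{-kj}/4$. The normal tail bound gives

$$g(t)-g(t+j)\le C\sqrt j\,e^{-t}\beta+C_j\nu(t).\tag{3.9}$$

Second, the event $\{H_m\le t\}$ has probability at least $c$, and on it

$$0\le T_m-(m-k)g(t)\le\sum_{i\ge k}(g(H_i)-g(t))\mathbf 1_{\{H_i\le t\}}.$$

By (2.2), the last sum has mean at most $ke^t(\hat g(t)-g(t))$. By Markov's inequality and (3.8), $N'$ lies with probability at least $c$ in a fixed interval of length $Ce^t(\hat g(t)-g(t)+\nu(t))$. The density of $\alpha+\beta\xi$ is at most $1/\beta$, so

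$$e^{-t}\beta\le C\big(\hat g(t)-g(t)+\nu(t)\big).\tag{3.10}$$

Third, fix $K\ge1$. By (3.7) and (3.8), $N'\le Ce^t(\hat g(t)+\nu(t))$ with probability at least $3/4$. Hence $\alpha$ obeys the same bound. Since $T_m\ge0$, we also have $P[N'\le-C_Ke^t\nu(t)]\le\Phi(-K)/2$. If $\eta\le\Phi(-K)/2$, this forces $\alpha-K\beta\ge-C_Ke^t\nu(t)$. Therefore

$$e^{-t}\beta\le CK^{-1}\hat g(t)+C_K\nu(t).\tag{3.11}$$

Now insert (3.10) in (3.9) and integrate over $[t,\infty)$. Since $g\to0$ and $\hat g-g=-\hat g'$, we obtain

$$j\,g(t+j)\le\int_t^{t+j}g\le C\sqrt j\,\hat g(t)+C_j\nu(t).$$

Also $\hat g(t+2j)\le e^{-j}\hat g(t)+g(t+j)$. We can therefore fix $j=j(k)$ so that $\hat g(t+2j)\le\hat g(t)/2+C\nu(t)$ for all large $t$. Iterating, and using the monotonicity of $\hat g$ and the decay of $\nu$, we get

$$\sum_{i\ge0}\hat g(t+i)\le C\big(\hat g(t)+\nu(t)\big).$$

Finally, insert (3.11) in (3.9) with $j=1$, and sum over the points $t,t+1,\dots$. This gives $g(t)\le CK^{-1}\hat g(t)+C_K\nu(t)$. Take $K\ge C/\varepsilon$. □

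We can now prove the main result for negative $\delta$.

**Theorem 3.1.** *Let $\delta<0$ and let $F$ be any distribution function with $\omega=\infty$.*

(a) *For every $n\ge k+2$,*

$$D_n\le CL(\log n)\qquad\text{and}\qquad\sup_{m\ge n}D_m\asymp\sup_{t\ge\log n}L(t).$$

(b) *$N_n$ is asymptotically normal if and only if*

$$a(t)^2\Big/\int_0^ta(h)^2\,dh\longrightarrow0\qquad(t\to\infty).\tag{3.12}$$

*In that case $(N_n-kA_1(\log n))/\sigma(\log n)\xrightarrow{D}N(0,1)$.*

(c) *If (3.12) holds and $a^*(0,t)A_2(t)/A_3(t)$ stays bounded as $t\to\infty$, then $D_n\asymp L(\log n)$ for all large $n$.*

**Proof.** (a) The upper bounds follow from Proposition 3.1(a). Let $L^*=\sup_{t\ge\log n}L(t)$, which is at most $C$ by (3.2). Let $\lambda_1\le\lambda_0/2$ be a small constant, fixed below.

*Case 1: $\liminf_{t\to\infty}L(t)<\lambda_1/2$.* Put $\lambda=\min\{L^*/2,\lambda_1\}$. There is $t_0\ge\log n$ such that $L(t_0)\ge\lambda$ and such that, from $t_0$ on, the continuous function $L$ stays at most $2\lambda$ until it reaches $\lambda/2$, if it ever does. This is clear if $\lambda=L^*/2$. Otherwise $L$ descends from above $\lambda$ to $\lambda/2$, and we take the last passage through $\lambda$ during such a descent.

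On this stretch, $(\log A_2)'=a^2/A_2\le C\lambda^{2/3}$ by (3.2). As $A_3$ increases, $L$ cannot reach $\lambda/2$ before $A_2$ has grown by the factor $2^{2/3}$. So there is an interval $[t_0,t_0+c\lambda^{-2/3}]$ on which $\lambda/2\le L\le2\lambda$ and $A_2\le2^{2/3}A_2(t_0)$. On it, $A_3=LA_2^{3/2}\le4A_3(t_0)$.

Let $K=\lceil12\log(2/\lambda)\rceil+2$. If $\lambda_1$ is small enough, the pigeonhole principle gives a subinterval $[u,u+K]$ with

$$\int_u^{u+K}a^3\le CK\lambda^{2/3}A_3(t_0).$$

Choose an integer $m$ with $t=\log m\in[u+K-1,u+K]$. The corresponding $J$ is at most $K-2$. By (3.1),

$$a^*(t-J,t)^3\le CK\lambda^{2/3}A_3(t)\le J^{-4}A_3(t),$$

again if $\lambda_1=\lambda_1(k)$ is small enough. Proposition 3.1(b) gives $D_m\ge c\lambda\ge cL^*$.

*Case 2: $\liminf_{t\to\infty}L(t)\ge\lambda_1/2$.* It suffices to show that $\limsup_mD_m\ge c$. Let $t=\log m$ be large. By (3.3), the standardized $S_t$ has third moment at least $c$ and fourth moment at most $C$. Let $c_0$ be the corresponding constant of Lemma A.2. We may assume that $\limsup_mD_m<c_0$. Then $\|N_m-k-S_t\|_4>c_0\sigma(t)$ for all large $m$.

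For fixed $K\ge1$ and $h=t-K$, with $B_h$ defined for the sample size $m$,

$$N_m-k-S_t=B_h-(S_t-S_h)-(N_{\tau_h+m}-N_m).$$

Proposition 2.2 and (3.1) now give

$$c_0<CK\Big(1-\frac{A_2(t-K-1)}{A_2(t)}\Big)^{1/2}+Ce^{-K/4}.$$

Fix $K=K(k)$ so that the last term is at most $c_0/2$. Then $A_2(u+K+2)\ge(1+c)A_2(u)$ for all large real $u$. By (3.1), $A_2\le CA_1^2$. Hence

$$\liminf_{t\to\infty}t^{-1}\log A_1(t)\ge c_2\qquad\text{for some }c_2=c_2(k)>0.\tag{3.13}$$

Since $\omega=\infty$, we have $g=\gamma$ and $e^t\hat g=1+A_1$. If $\limsup_mD_m<\eta(c_2/2,k)$, then Proposition 3.3 gives, for large $t$,

$$A_1'\le\tfrac12c_2(1+A_1)+C(1+A_1)^{1/2}.$$

This contradicts (3.13). Thus $\limsup_mD_m\ge\min\{c_0,\eta(c_2/2,k)\}$.

(b) By (a), $D_n\to0$ if and only if $L(t)\to0$. By (3.2), this means that $a^*(0,t)=o(\sigma(t))$, which is equivalent to (3.12) because $A_2\uparrow\infty$. By (2.6), the mean and standard deviation of $N_n$ differ by at most $Ca^*(0,\log n)$ from $kA_1(\log n)$ and $\sigma(\log n)$. The stated convergence now follows from Proposition 3.1(a).

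(c) Here $L(t)\to0$ and $a^*(0,t)^3/A_3(t)=O(L(t)^2)$. So (3.4) holds for large $n$. □

When $\omega$ is finite, (3.12) fails, but binomial fluctuations may still produce a normal limit. If $\gamma_\infty=1$, then $N_n=n$. The next theorem covers all other cases.

**Theorem 3.2.** *Let $\delta<0$, $\omega<\infty$ and $\gamma_\infty<1$. Then $N_n$ is asymptotically normal if and only if*

$$\gamma(t)-\gamma_\infty=o(e^{-t/2}).\tag{3.14}$$

*In that case $(N_n-n\gamma_\infty)/\sqrt n\xrightarrow{D}N(0,\gamma_\infty(1-\gamma_\infty))$.*

**Proof.** Given the whole sequence $(H_i)$, the $I_i$ with $i>k$ are independent Bernoulli variables. Their parameters are $\pi_i=1$ if $H_i>H_{i-1}$, and

$$\pi_i=\frac{\gamma(H_{i-1})-e^{-H_{i-1}}}{1-e^{-H_{i-1}}}$$

otherwise. Hence $\mathrm E|\pi_i-\gamma(H_{i-1})|\le2\mathrm Ee^{-H_{i-1}}=2k/i$. It follows that

$$\sum_{k<i\le n}\pi_i=n\gamma_\infty+T_n+o_P(\sqrt n),\qquad\frac1n\sum_{k<i\le n}\pi_i(1-\pi_i)\xrightarrow{P}b^2:=\gamma_\infty(1-\gamma_\infty)>0.$$

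By (A.3), the conditional law of $(N_n-n\gamma_\infty-T_n)/\sqrt n$ given $(H_i)$ converges in probability to $N(0,b^2)$. Under (3.14), $\mathrm ET_n=o(\sqrt n)$ by (3.7). This proves sufficiency.

Conversely, suppose that $D_n\to0$. By Proposition 3.3, the function $R(t)=e^t\hat g(t)$ satisfies $R'\le R/4+Ce^{t/2}$ for large $t$. So $R(t)=O(e^{t/2})$, and $T_n/\sqrt n$ is tight by (3.7).

Let $V\ge0$ be a limit in law of $T_n/\sqrt n$ along a subsequence. Along it, $(N_n-n\gamma_\infty)/\sqrt n$ converges in law to $V+b\xi$, with independent summands. By convergence of types, this sum is normal. By Cramér's theorem, $V$ is normal or constant, and so it is constant.

Thus every limit point of the laws of $T_n/\sqrt n$ is degenerate. Proposition 3.2 with $j=1$ then shows that $g(t)-g(t+1)=o(e^{-t/2})$. Summing over $t,t+1,\dots$ gives (3.14). □

**Corollary 3.1.** *In the discrete model with $\delta<0$, let*

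$$a_j=\frac{y_{j+\delta}}{y_j}=\prod_{i=j+\delta+1}^j(1-r_i)^{-1}.$$

*Then $N_n$ is asymptotically normal if and only if*

$$a_m^2\Big/\sum_{j=0}^mr_ja_j^2\longrightarrow0.\tag{3.15}$$

*In that case*

$$\frac{N_n-k\theta(m(n))}{\big(k\sum_{j=0}^{m(n)}r_ja_j((2-r_j)a_j-1)\big)^{1/2}}\xrightarrow{D}N(0,1).$$

**Proof.** On $(h_{j-1},h_j]$ we have $a(h)=e^hy_{j+\delta}\le a(h_j)=a_j$. The integral of $a^q$ over this interval is $a_j^q(1-(1-r_j)^q)/q$. So (3.15) is equivalent to (3.12) along $t=h_m$. It implies $A_2(h_{m-1})\sim A_2(h_m)$, and hence (3.12) in full.

For $m=m(n)$ we have $h_{m-1}\le\log n<h_m$. Under (3.15) we may therefore replace $\log n$ by $h_m$ in the norming sequences, and $\sigma(h_m)$ is the stated denominator. Finally, $r_ja_j=s_j+a_j-a_{j-1}$ with $a_{-1}=1$. Thus $A_1(h_m)=\theta(m)+a_m-1$, where $a_m=o(\sigma(h_m))$. □

**Remark 3.1.** Corollary 3.1 contains both cases of Theorem 3.1 in [8]. In the first, $a_j$ is bounded and $\sum r_j=\infty$. In the second, $r_j\to1$ and $a_j/a_{j-1}\to1$. Remark 4.1 of [8] observes that deterministic centering needs a further hypothesis when $r_j\to1$, and (3.15) is the exact one. It holds whenever $j^\alpha(1-r_j)$ stays between two positive constants for some $\alpha>0$, however it oscillates. It fails for $1-r_j=2^{-j-1}$.

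## 4. Asymptotic normality for δ > 0

In this section $\delta>0$ and $F$ is arbitrary, so $a^*=1$ in Proposition 2.2. Define a finite measure by

$$\rho_n(dx)=\frac{F(dx)}{P[X_1\ge x-\delta]},\qquad x\le Q(\log n),$$

and put

$$\mu_n=k\rho_n(\mathbb R),\qquad v_n=\mu_n-k\iint_{|x-x'|\le\delta}\rho_n(dx)\rho_n(dx').$$

Let $\tilde S_n$ be the number of $\delta$-records in the infinite sequence whose value is at most $Q(\log n)$.

**Proposition 4.1.** *Each of $S_h$ and $\tilde S_n$ is distributed as a sum of a Poisson variable and countably many Bernoulli variables, all independent and possibly degenerate. Moreover,*

$$\mathrm E\tilde S_n=\mu_n,\qquad\operatorname{Var}\tilde S_n=v_n,\qquad0\le\tilde S_n-S_{\log n}\le k.$$

**Proof.** For $u>0$, let $\Gamma(u)=\{u'\in(0,u):Q(u')\ge Q(u)-\delta\}$. The length of this interval satisfies

$$e^{-|\Gamma(u)|}=e^{-u}/P[X_1\ge Q(u)-\delta].$$

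Call a point $u$ of a Poisson process *marked* if the process has no point in $\Gamma(u)$. The $\delta$-records correspond exactly to the marked points of the $k$ independent processes of Proposition 2.1(b). It therefore suffices to treat one process.

Let $S$ be its number of marked points in $\mathcal I$, where $\mathcal I$ is either $(0,h]$ with $h>0$ or $\{u:Q(u)\le Q(\log n)\}$. At most one marked point has $Q(u)=Q(\log n)$, which gives the last assertion.

Let $\rho$ be the image under $Q$ of the measure $e^{-|\Gamma(u)|}du$ on $\mathcal I$, and let $w$ be its total mass. For the second choice of $\mathcal I$, $\rho=\rho_n$.

Suppose that points $u_1<\dots<u_j$ are added to the process. They can all be marked only if their images under $Q$ are pairwise more than $\delta$ apart. In that case the sets $\Gamma(u_i)$ are disjoint and contain none of the added points. The multivariate Mecke formula ([17], Theorem 4.4) gives

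$$\mathrm E\binom Sj=\frac1{j!}\,\rho^{\otimes j}\{x:|x_i-x_l|>\delta\text{ for all }i\ne l\}.\tag{4.1}$$

The cases $j=1,2$ give the mean and variance.

Now sample $x_1,x_2,\dots$ independently from $\rho/w$. Form the graph on $\{1,\dots,M\}$ in which distinct $i,l$ are adjacent when $|x_i-x_l|\le\delta$. It is claw-free, since an interval of length $2\delta$ cannot contain three points pairwise more than $\delta$ apart. By Theorem A.1(a), its independence polynomial $P_M$ has only negative zeros.

The $j$th coefficient of $P_M(wz/M)$ is at most $w^j/j!$. By the strong law for $U$-statistics, it converges almost surely to (4.1). Hence $P_M(wz/M)\to\mathrm E(1+z)^S$ locally uniformly in $\mathbb C$. By Theorem A.1(b),

$$\mathrm E(1+z)^S=e^{\beta z}\prod_i(1+\pi_iz),\qquad\beta,\pi_i\ge0,\quad\sum_i\pi_i<\infty.$$

The left side is positive for $z>-1$, so every $\pi_i\le1$. This is the required decomposition. □

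**Theorem 4.1.** *Let $\delta>0$ and let $F$ be any distribution function. For every $n\ge k+2$,*

$$\frac c{\sqrt{1+v_n}}\le D_n\le d\big(N_n,\mu_n+\sqrt{v_n}\,\xi\big)\le\frac C{\sqrt{1+v_n}}.$$

*In particular, $N_n$ is asymptotically normal if and only if $v_n\to\infty$. In that case $(N_n-\mu_n)/\sqrt{v_n}\xrightarrow{D}N(0,1)$.*

**Proof.** Let $t=\log n$ and $b=\sqrt{v_n}$. By (2.6) and Proposition 4.1,

$$\|N_n-\tilde S_n\|_4\le C.\tag{4.2}$$

Thus $\|N_n-\mu_n\|_2\le b+C$. By Chebyshev's inequality, the integer-valued variable $N_n$ has an atom of mass at least $c/(1+b)$. This gives the lower bound.

For the upper bound we may assume that $b$ is large. Since $b^2\le\mu_n\le k(t+1)$, the level $h=t-\log b$ is positive. Let $Z=S_h+B_h$, so that $0\le N_{\tau_h+n}-Z\le k$. By (2.4),

$$P[|N_n-Z|>k]\le P[N_{\tau_h+n}\ne N_n]\le\mathrm E(N_{\tau_h+n}-N_n)^4\le C/b.\tag{4.3}$$

By (2.4) and (4.2), $\|Z-\tilde S_n\|_4\le C$. So $Z$ has mean $\mu_n+O(1)$ and standard deviation $b+O(1)$.

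By Propositions 2.1(a) and 4.1, $Z$ is distributed as an independent sum of $B_h$, Bernoulli variables and a Poisson variable. The last is a limit of Bernoulli sums, and the third absolute central moment of a Bernoulli variable is at most its variance. Hence (A.3) and (2.5) give

$$d\big(Z,\mathrm EZ+\sqrt{\operatorname{Var}Z}\,\xi\big)\le C\,\frac{\operatorname{Var}S_h+(1+\log b)^3}{(\operatorname{Var}Z)^{3/2}}\le\frac Cb.$$

Bounded changes in the mean and standard deviation of this normal law alter it by $O(1/b)$ in Kolmogorov distance. With (4.3), this proves the theorem. □

In the discrete model, the criterion is the divergence of a series of positive terms.

**Corollary 4.1.** *In the discrete model with $\delta>0$, let*

$$w_j=\prod_{i=j-\delta}^{j+\delta}(1-r_i)+\sum_{\substack{1\le\alpha,\beta\le\delta\\\alpha+\beta>\delta}}r_{j-\alpha}r_{j+\beta}\prod_{i=j-\alpha+1}^{j+\beta-1}(1-r_i).$$

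*Then $D_n$ has order $(1+\sum_{j\le m(n)}r_jw_j)^{-1/2}$, with constants depending only on $k$ and $\delta$. Thus $N_n$ is asymptotically normal if and only if $\sum_jr_jw_j=\infty$. In that case*

$$\frac{N_n-k\theta(m(n))}{\Big(k\theta(m(n))-k\sum_{0\le i,j\le m(n),\ |i-j|\le\delta}s_is_j\Big)^{1/2}}\xrightarrow{D}N(0,1).$$

**Proof.** Since $v_n$ is proportional to $k$, we may estimate it with $k=1$. Let $m=Q(\log n)$, which differs from $m(n)$ by at most one. Let $\chi_j$ indicate that the Poisson process meets $(h_{j-1},h_j]$, with $\chi_j=0$ for $j<0$. The $\chi_j$ are independent with means $r_j$, and

$$\tilde S_n=\sum_{j=0}^m\chi_j\prod_{i=1}^\delta(1-\chi_{j-i}).$$

Let $\Delta_j$ be the change in this polynomial when $\chi_j$ is switched from $0$ to $1$. Expand the polynomial in orthogonal products of the $\chi_j-r_j$. Each product has at most $\delta+1$ factors, so

$$v_n\le\sum_{j=0}^mr_j(1-r_j)\mathrm E\Delta_j^2\le(\delta+1)v_n.$$

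We always have $|\Delta_j|\le1$. Let $\alpha,\beta\in[1,\infty]$ be the distances from $j$ to the nearest indices $i$ with $\chi_i=1$ on its left and on its right. For $j\le m-\delta$,

$$\Delta_j=\mathbf 1_{\{\alpha>\delta\}}+\mathbf 1_{\{\beta>\delta\}}-\mathbf 1_{\{\alpha+\beta>\delta\}}.$$

This is non-zero exactly when $\alpha,\beta>\delta$ or $\alpha,\beta\le\delta<\alpha+\beta$. Hence $(1-r_j)\mathrm E\Delta_j^2=w_j$, and Theorem 4.1 gives the order of $D_n$.

Finally, $\rho_n(\{j\})=s_{j-\delta}\le1$ for $0\le j\le m$. So the stated centering and variance differ from $\mu_n$ and $v_n$ by bounded amounts. □

**Remark 4.1.** The series diverges whenever $\limsup r_j<1$, so convergence of the failure rates is not needed in Theorem 4.1(a) of [8] to obtain a normal limit. If $r_j\to1$, the series diverges exactly when $\sum_j(1-r_j)\cdots(1-r_{j+\delta-1})$ does, as in part (b) of that theorem. In general, $N_n\to\infty$ does not suffice. Take $\delta=1$, $r_{2j}=1-2^{-j-1}$ and $r_{2j+1}=2^{-j-1}$. Almost surely, every large even integer is then a $\delta$-record value, yet the series converges.

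## 5. Examples

In this section the constants in $\asymp$ may also depend on $F$ and $\delta$, and $n$ is large.

**Example 5.1** *(Geometric, negative binomial and zeta)*. These distributions satisfy $\limsup r_j<1$. For $\delta<0$ the function $a$ is bounded. For $\delta>0$ we have $\sum_{j\le m(n)}r_jw_j\asymp\log n$. Hence $D_n\asymp(\log n)^{-1/2}$ for every integer $\delta\ne0$ and every $k$. For the weak records of order $k$ from $p_j=pq^j$, $q=1-p$, we obtain

$$(\log n)^{-1/2}\Big(N_n-\frac{kp\log n}{q|\log q|}\Big)\xrightarrow{D}N\Big(0,\frac{kp}{q^2|\log q|}\Big).$$

For $k=1$ this is the result of [3].

**Example 5.2** *(Poisson)*. Here $1-r_j\asymp1/j$ and $m(n)\sim\log n/\log\log n$. For integer $\delta<0$ we have $a_j\asymp j^{|\delta|}$ and $A_q(\log n)\asymp m(n)^{q|\delta|+1}$. Theorem 3.1(c) gives

$$D_n\asymp(\log\log n/\log n)^{1/2}.$$

For $\delta=1$, Corollary 4.1 gives $D_n\asymp(\log\log n)^{-1/2}$.

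**Example 5.3** *(Normal and Gompertz)*. Let $\delta<0$. For the standard normal distribution, $a(t)\asymp e^{|\delta|\sqrt{2t}}$ and $A_q(t)\asymp\sqrt t\,a(t)^q$. So $D_n\asymp(\log n)^{-1/4}$. For $1-F(x)=\exp(1-e^x)$, $x\ge0$, we have $a(t)\asymp\exp((1-e^\delta)t)$, and no norming gives a normal limit.

**Example 5.4** *(Beta)*. Let $1-F(x)=(1-x)^\beta$ on $[0,1]$ and $-1<\delta<0$. For large $t$, $\gamma(t)=(|\delta|+e^{-t/\beta})^\beta$. By Theorem 3.2, $N_n$ is asymptotically normal if and only if $\beta<2$.

**Example 5.5** *(Normality along a subsequence)*. The lower bound in Theorem 3.1(a) cannot hold for each $n$ separately. Take $k=1$, $\delta=-1$ and $y_j=\exp(-10^j)$. Put $x=1/y_{j-1}$ and $n=\lceil x^5\rceil$, and let $j\to\infty$.

With probability tending to one, none of the first $n$ observations exceeds $j$. The number equal to $j$ is binomial, with variance asymptotic to $x^4$. All weak records below $j$ precede the first observation that is at least $j$, so there are $O_P(x)$ of them. Hence $D_n\to0$ along this subsequence. On the other hand, $a(\log n)^2\asymp A_2(\log n)$, so $L(\log n)$ stays away from zero by (3.2).

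## 6. Concluding remarks

The proofs of Section 3 use only that the threshold is a non-decreasing function of $M^{(k)}_{i-1}$ lying below it. They therefore apply to observations exceeding $\phi(M^{(k)}_{i-1})$, for any non-decreasing $\phi$ with $\phi(x)<x$. One sets $\gamma=1-F\circ\phi\circ Q$ and replaces the cases $\omega=\infty$ and $\omega<\infty$ by $\gamma_\infty=0$ and $\gamma_\infty>0$.

We have not determined the rate of convergence in Theorem 3.2, nor the non-normal limit laws that may arise when (3.12) or (3.14) fails.

## Appendix: Inequalities, real zeros and two lemmas

### A.1. Results quoted

Let $V$ be a sum of adapted indicators, and let $K$ be its compensator, the sum of their conditional expectations given the past. Rosenthal's inequality for martingales ([14], Theorem 2.12) gives $\mathrm E(V-K)^4\le C(\mathrm EK^2+\mathrm EK)$ for finite sums. Hence, also for infinite sums,

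$$\|V\|_4\le C\big(\|K\|_4+\|K\|_4^{1/4}\big).\tag{A.1}$$

The next three facts are in Feller [7], Chapters XV and XVI. Esseen's smoothing inequality states that, for $T>0$,

$$d(W,\xi)\le C\int_{-T}^T\frac{|\mathrm Ee^{ixW}-e^{-x^2/2}|}{|x|}\,dx+\frac CT.\tag{A.2}$$

The Berry–Esseen inequality states that, for independent centered $W_i$ with $\sum\mathrm EW_i^2=1$,

$$d\Big(\sum W_i,\xi\Big)\le C\sum\mathrm E|W_i|^3.\tag{A.3}$$

Cramér's theorem states that if a sum of two independent variables is normal, then each is normal or constant.

The independence polynomial of a finite graph is $\sum_Az^{|A|}$, summed over all sets $A$ of pairwise non-adjacent vertices. The graph is *claw-free* if no vertex has three pairwise non-adjacent neighbours.

**Theorem A.1.** (a) (Chudnovsky and Seymour [5]) *The independence polynomial of a claw-free graph has only real, and hence negative, zeros.*

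(b) (Laguerre; see [18], Chapter VIII) *A locally uniform limit in $\mathbb C$ of polynomials with only negative zeros and value $1$ at $0$ has the form $e^{\beta z}\prod_i(1+\pi_iz)$, with $\beta,\pi_i\ge0$ and $\sum_i\pi_i<\infty$.*

### A.2. Two lemmas

The first lemma is a form of Lindeberg's replacement argument. For $W\in L^3$, let

$$\zeta(W)=\sup_{x\ne0}|x|^{-3}\big|\mathrm Ee^{ix(W-\mathrm EW)}-e^{-x^2\operatorname{Var}W/2}\big|.$$

**Lemma A.1.** *If $W$ and $W'$ are independent, then $\zeta(W+W')\le\zeta(W)+\zeta(W')$. For arbitrary $W,W'\in L^3$,*

$$|\zeta(W)-\zeta(W')|\le C\|W-W'\|_3\big(\|W\|_3+\|W'\|_3\big)^2.$$

*In particular, $\zeta(W)\le C\|W\|_3^3$.*

**Proof.** The first claim follows from $|z_1z_2-z_1'z_2'|\le|z_1-z_1'|+|z_2-z_2'|$ for points of the closed unit disc. For the second, let $f(y)=e^{iy}-1-iy+y^2/2$, so that $|f'(y)|\le y^2/2$. The difference in the definition of $\zeta(W)$ equals

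$$\mathrm Ef\big(x(W-\mathrm EW)\big)-\mathrm Ef\big(x\sqrt{\operatorname{Var}W}\,\xi\big).$$

Compare each term with its counterpart for $W'$ by the mean value inequality and Hölder's inequality, noting that the two standard deviations differ by at most $\|W-W'\|_3$. □

**Lemma A.2.** *Given $\alpha,\beta>0$, there is $c_0>0$ with the following property. If $\mathrm EV=0$, $\mathrm EV^2=1$, $\mathrm EV^3\ge\alpha$, $\mathrm EV^4\le\beta$ and $\|W-V\|_4\le c_0$, then $D(W)\ge c_0$.*

**Proof.** Otherwise there are such pairs with $\|W_l-V_l\|_4\to0$ and $D(W_l)\to0$. Along a subsequence, $V_l$ and $W_l$ have a common limit law. By uniform integrability, it has mean $0$, variance $1$ and third moment at least $\alpha$. It is also a weak limit of normal laws, and so it is normal. This is a contradiction. □
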